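# Core tunnels and high-distance unknotting tunnels are geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the core tunnel of the (1;2)-compression body is isotopic to a geodesic in every complete hyperbolic metric. This settles a conjecture of Lackenby and Purcell. We deduce a positive answer to Adams's question, whether unknotting tunnels are isotopic to geodesics, for every tunnel whose Hempel distance exceeds a universal constant.

## 1. Introduction

All manifolds are orientable. Let $C$ be the *(1;2)-compression body*, obtained by attaching a 1-handle to one side of $T^2\times[0,1]$. Its boundary consists of a torus $\partial_-C$ and a genus two surface $\Sigma$. The *core tunnel* is the core of the handle, extended vertically to $\partial_-C$. It is unique up to isotopy.

An *unknotting tunnel* in a finite-volume hyperbolic 3-manifold $M$ is an arc from cusp to cusp whose exterior is a handlebody $H$. If $M$ has one cusp, the arc is the core tunnel of a Heegaard splitting $C\cup_\Sigma H$. Its *distance* is the distance, in the curve graph of $\Sigma$, between the meridians (boundaries of essential discs) of the two sides.

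In 1995 Adams [Ad] asked whether every unknotting tunnel is isotopic to a geodesic. The statement still appears as a conjecture in [El]. The main known results are the following.

- It holds when $M$ has two cusps [Ad], and for two-bridge knots [AR, SW, ASWY].
- Cooper, Futer and Purcell [CFP] proved it for tunnels created by generic Dehn filling of a fixed two-cusped manifold. The excluded slopes depend on that manifold.
- Lackenby and Purcell [LP] conjectured that the core tunnel is isotopic to a geodesic in every geometrically finite structure on $C$. They proved this for certain families, using Ford domains.
- Burton and Purcell [BP] showed that the analogue for compression bodies with more 1-handles is false.

**Theorem A.** *In every complete hyperbolic metric on the interior of $C$, the core tunnel is isotopic to a geodesic.*

**Theorem B.** *There is a universal constant $D$ such that every unknotting tunnel of distance at least $D$, in any finite-volume hyperbolic 3-manifold, is isotopic to a geodesic.*

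Theorem B assumes nothing about injectivity radius, cusp shape or Dehn filling. It applies to the high-distance tunnel number one knots in $S^3$ of [MMS]. By [Ma], it also applies, with probability tending to one, when $C$ is glued to $H$ by a random walk.

We do not settle Adams's question for distance below $D$, and $D$ is not effective. Theorem B uses a stability theorem from the preprint [HJ]; Theorem A does not.

The main step is to show that the geodesic homotopic to the core tunnel never crosses itself. Following the paradoxical decomposition method of Culler and Shalen [CS], we distribute visual measure over the group. A crossing would split the group into two sets whose measures sum to less than one. For Theorem B we then show that, near its cusp, a high-distance manifold is almost isometric to a complete hyperbolic compression body.

## 2. Visual measure on a Kleinian group

Write points of $\mathbb H^3$ as $x=(z_0,y)$. The visual probability measure at $x$ has density
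$$P_x(z)=\frac{y^2}{\pi\,(y^2+|z-z_0|^2)^2}.$$
A half-space at distance $\delta$ from $x$ has visual measure $\frac12(1-\tanh\delta)$.

**Lemma 1.** *Let $G<\mathrm{PSL}_2(\mathbb C)$ be discrete. One can assign to each $E\subset G$ a function $f_E\in L^\infty(\hat{\mathbb C})$ with $0\le f_E\le1$, finitely additively, so that $f_G=1$ and $f_{aE}=f_E\circ a^{-1}$ for $a\in G$.*

*Proof.* We use the averaging of Lyons and Sullivan [LS]. Fix a Borel fundamental domain $\mathcal F\subset\mathbb H^3$ and a nonprincipal ultrafilter. Let $\mathcal H_t$ be the heat semigroup. The functions
$$\frac1n\int_1^{n+1}\mathcal H_t\mathbf 1_{E\mathcal F}\,dt$$
take values in $[0,1]$, are equicontinuous, and have Laplacian $O(1/n)$. Their ultralimit is therefore a bounded harmonic function. It is finitely additive and equivariant in $E$, and equals $1$ when $E=G$. Let $f_E$ be its boundary function. ∎

Put $\mu_x(E)=\int f_EP_x$, so that $\mu_{ax}(aE)=\mu_x(E)$. For a subgroup $J<G$, call $F\subset G$ *$J$-free* if the sets $aF$, $a\in J$, are pairwise disjoint.

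**Lemma 2.**

(a) *If $k$ has infinite order and $F$ is $\langle k\rangle$-free, then $\mu_x(F)\le\tanh\big(\tfrac12\operatorname{dist}(x,kx)\big)$.*

(b) *If $\mu_x(E)\ge\frac12-\eta$ with $\eta\ge0$, and $\delta=\operatorname{dist}(x,x')$, then $\mu_{x'}(E)\ge\frac12(1-\tanh\delta)-e^{2\delta}\eta$.*

*Proof.* Using the plane that bisects $[x,x']$, we find $\int(P_x-P_{x'})_+=\tanh(\delta/2)$. For (a), put $E=\bigcup_{n\ge0}k^nF$ and note that $\mu_x(F)=\mu_x(E)-\mu_{k^{-1}x}(E)$.

For (b), the ratio $P_{x'}/P_x$ is at most $e^{2\delta}$, and it decreases with the angle at $x$ from the direction of $x'$. So among functions $0\le f\le1$ with $\int fP_x\ge\frac12$, the integral $\int fP_{x'}$ is least for the hemisphere facing away from $x'$. Increasing $f_E$ to meet this constraint costs at most $e^{2\delta}\eta$. ∎

## 3. The geodesic is embedded

### 3.1. Normal form

Let $\Gamma=\Lambda*\langle g\rangle\cong\mathbb Z^2*\mathbb Z$ be discrete. Conjugate so that $\Lambda$ is a lattice of translations and $g(z)=c-1/z$. Multiplying $g$ by a translation, assume that $|c|$ is least in $c+\Lambda$. The geodesic homotopic to the core tunnel is the image of the vertical line $\sigma$ from $0=g^{-1}\infty$ to $\infty$.

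Let $T(z)=z+\lambda$ be a shortest nontrivial element of $\Lambda$, and put $R=|\lambda|/2$. Define
$$s(z)=1/z,\qquad h(z)=c-z,\qquad A=\langle\Lambda,h\rangle,\qquad \Delta=\langle h,s\rangle .$$
Then $g=hs$, and conjugation by $h$ inverts $g$ and every element of $\Lambda$. So $\Gamma$ has index two in the discrete group
$$G=A*\langle s\rangle=A*_{\langle h\rangle}\Delta ,$$
to which we apply Lemma 1. Elements of $A\setminus\Lambda$ are called *rotations*.

In the *centred coordinate* $z-c/2$,
$$g^j=\begin{pmatrix}t_j&p^2U_j\\U_j&t_j\end{pmatrix},\qquad p^2=\frac{c^2}4-1,\qquad t_j^2=1+p^2U_j^2 .$$

Call $\Gamma$ *loose* if one of the following holds, and *tight* otherwise:

1. $|c|\ge2$ and $R\ge1$;
2. $|c|<2$ and $R|U_j|\ge1+|t_j|$ for all $j\ge1$.

The geodesics $g^j\sigma$ are always pairwise disjoint. If $g$ is loxodromic, they project to disjoint open intervals of its axis. If $g$ is parabolic, then seen from its fixed point they are semicircles over consecutive segments.

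**Lemma 3.** *If $\Gamma$ is loose, then $\sigma$ embeds in $\mathbb H^3/\Gamma$. Moreover this manifold contains an embedded half-space within universally bounded distance of the thin part of its rank two cusp.*

*Proof.* In case 1, the images $a\mathbb D$ of the open unit disc, $a\in A$, are pairwise disjoint. Let $w=a_1s\cdots sa_m$ be reduced, with $m\ge2$. By ping-pong, both endpoints of $w\sigma$ lie in $a_1\mathbb D$, so $w\sigma$ misses $\sigma$. If $m=1$ the two lines are distinct and vertical. This suffices, since $s\sigma=\sigma$.

In case 2, let $\Omega=\{|z|<R\}$ in the centred coordinate. Its $\Lambda$-translates are disjoint. The formula
$$g^j(z)=\frac{t_j}{U_j}-\frac1{U_j(U_jz+t_j)}$$
shows that every $g^j\neq1$ maps the exterior of $\overline\Omega$ into $\Omega$. Write $w\in\Gamma\setminus\langle g\rangle$ as $g^iaw'$, where $a\in\Lambda\setminus1$ and $w'$ is trivial or begins with a power of $g$. Then $g^{-i}\sigma$ lies over $\Omega$, while $aw'\sigma$ lies over $a\Omega$. So $w\sigma$ misses $\sigma$.

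A planar set whose points are at least $2\rho$ apart has covering radius at least $2\rho/\sqrt3$. Hence in both cases the complement of the ping-pong discs contains a disc of radius comparable to $R$ and less than $R$. The half-space over it embeds. ∎

### 3.2. Estimates

The splitting $G=A*\langle s\rangle$ gives a tree with vertex set $G\infty$ and edge set $G\sigma$. The group acts simply transitively on half-edges, and we identify $G$ with the set of half-edges. The midpoint of an edge cuts $G$ into two sets. Each is free for the stabilizer of every vertex on the other side.

By Lemma 2(a), if $x$ has height $y$ and $F$ is $\langle T\rangle$-free, then
$$\mu_x(F)\le\frac R{\sqrt{R^2+y^2}}. \tag{1}$$

Let $w\in G\setminus A$ have lower left entry $c_w$. It maps a point $x'$ of height $1/|c_w|$ to a point $x$ of the same height. Cut $G=F\sqcup F'$ between $\infty$ and $w\infty$, with $F$ on the side of $w\infty$. Applying (1) to both terms of $\mu_x(F)+\mu_{x'}(w^{-1}F')=1$ gives
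$$|c_w|\ge\frac1{\sqrt3\,R}. \tag{2}$$
Taking $w=s$ shows that $R\ge1/\sqrt3$.

For the rest of this subsection we use the original coordinate and put
$$x=(0,y),\quad y\ge1,\quad v=y^2,\quad P=P_x,\quad \psi=(P_x-P_{sx})_+ .$$
The function $\psi$ is radial and is supported on $|z|\ge1$.

Suppose $F$ is free for $J*\langle s\rangle$, where $J<A$. Extend $F$ to a set $F^*$ of orbit representatives for this subgroup acting on $G$. Let $Y$ be the union of the sets $uF^*$, over reduced words $u\in J*\langle s\rangle$ that begin with $s$. Then $Y$ misses $F$, the set $F\cup Y$ is $J$-free, and $G=Y\sqcup sY$. The last fact says that $f_Y+f_Y\circ s=1$, so
$$\mu_x(Y)=\frac1{1+v}+\int f_Y\psi . \tag{3}$$

**Lemma 4.** *If $F$ is $\langle T,s\rangle$-free, then*
$$\mu_x(F)\le\frac R{\sqrt{R^2+v}}-\frac1{1+v}.$$
*The right side is at most $\frac14$ if $R\le1$, and is less than $\frac12$ if $R\le1.9$.*

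*Proof.* Apply (1) to $F\cup Y$ and subtract (3). For $R\le1$, use $u-u^2\le\frac14$. For $R^2=11/3>1.9^2$, the claim is equivalent to $3v^3-15v^2+5v+55>0$. This is clear for $v\ge5$. For $v\le5$, write the polynomial as $3(v-3)^2(v+1)+28-4v$. ∎

The next lemma is the central estimate.

**Lemma 5.** *For each $y\ge1$ there is $\eta(y)>0$ with the following property. If $\Gamma$ is tight, $|c|<2$, and $F$ is both $A$-free and $\Delta$-free, then $\mu_x(F)\le\frac12-\eta(y)$.*

*Proof.* **Step 1: $v<3$.** Construct $Y$ with $J=\langle h\rangle$, so that $F,hF,Y,hY$ are disjoint. Put $\varphi=f_{F\cup hF}$ and $\Pi=\{|z|<|hz|\}$. Both $P$ and $P-\psi=\min(P_x,P_{sx})$ are radially decreasing. Using (3), and folding the plane onto $\Pi$ by $h$, we get
$$\mu_x(F)+\frac1{1+v}=\int f_FP+\int f_Y(P-\psi)\le\int_\Pi\big[\varphi P+(1-\varphi)(P-\psi)\big].$$
The line $\partial\Pi$ is at distance $|c|/2<1$ from $0$. Hence
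$$\mu_x(F)\le\frac12+e(v)-\int_\Pi(1-\varphi)\psi,\qquad e(v)=\frac1{2\sqrt{1+v}}-\frac1{1+v}. \tag{4}$$
For $v<3$ we have $e(v)<0$, and we are done.

**Step 2: $3\le v\le15$ and $R\le4$.** With $u=|z|^2\ge1$ and $\nu=v+1/v$,
$$\psi=\frac{(v-1/v)(u^2-1)}{\pi(u^2+\nu u+1)^2}.$$
This is unimodal in $u$, with its maximum at $u=v^{1/3}+v^{-1/3}$. Its value at $u=5/4$ is at least its value at $u=16$, because $12(257+16\nu)\ge16(41+20\nu)$ for $\nu\le18$.

Let $\tilde\psi(z)=\psi(\max(|z|,4))$. This function is radially nonincreasing, and $\psi\ge\tilde\psi$ outside the disc $u\le5/4$. Since $\varphi$ is $h$-invariant,
$$\int_\Pi(1-\varphi)\psi\ \ge\ \frac12\int(1-\varphi)\tilde\psi-\frac{5\pi}4P(4).$$

The set $F\cup hF$ is $\langle T\rangle$-free. So $\varphi$ has integral at most $|\lambda|\le8$ on almost every line parallel to $\lambda$. It follows that $\int(1-\varphi)\tilde\psi\ge\int_{|\operatorname{Re}z|>4}\psi$. Therefore
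$$\int_\Pi(1-\varphi)\psi\ \ge\ b(v):=\frac2{\sqrt{16+1/v}}-\frac2{\sqrt{16+v}}-\frac{5v}{4(16+v)^2}.$$

Both $e$ and $b$ increase on $[3,15]$. For $b$, note that $b'\ge(16+v)^{-3/2}-\frac54(16+v)^{-2}>0$. The table therefore shows that $b>e$ throughout, and (4) finishes this case.

| $[v_0,v_1]$ | [3, 4] | [4, 4.5] | [4.5, 5] | [5, 5.5] | [5.5, 6] | [6, 7] | [7, 15] |
|---|---|---|---|---|---|---|---|
| $b(v_0)>$ | .025 | .036 | .041 | .046 | .050 | .055 | .064 |
| $e(v_1)<$ | .024 | .032 | .038 | .043 | .047 | .052 | .063 |

**Step 3: a displacement criterion.** Let $k$ be $T$ or a nontrivial power of $g$. Put
$$S_k=\sinh\big(\tfrac12\operatorname{dist}(x,kx)\big),\qquad r=\sqrt{1+v}+\frac1{\sqrt{1+v}}.$$
Since $|c|<2$, we have $\tanh\operatorname{dist}(x,hx)\le2/r$. If $\mu_x(F)\ge\frac12-\eta$, then Lemma 2(b) gives $\mu_x(F\cup hF)\ge1-1/r-O(\eta)$. But $F\cup hF$ is $\langle k\rangle$-free. By Lemma 2(a), it suffices to find $k$ with
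$$S_k^2<\frac{(r-1)^2}{2r-1}, \tag{5}$$
with a margin depending only on $v$.

For $v\ge15$ the right side of (5) exceeds $1.4$. Since $S_T=R/y$, this settles the case $v\ge15$, $R\le4$.

**Step 4: $v\ge3$ and $R\ge4$.** By tightness, some $k=g^j$ with $j\ge1$ has entries $U=U_j$, $t=t_j$ satisfying $R|U|<1+|t|$. Using $|t|^2\le1+|pU|^2$ and $|p|^2\le2$, we obtain
$$|U|\le\frac{2R}{R^2-|p|^2}\le\frac47 .$$
Hence $j\ge2$ and $g$ is loxodromic. Write $c=2\cosh(L/2)$ and $p=\sinh(L/2)$, with $\ell=\operatorname{Re}L>0$. Then
$$\sinh\ell\le|\sinh(jL/2)|=|pU|\le\tfrac47\cosh(\ell/2).$$
So $\sinh(\ell/2)\le2/7$, which gives $|p|^2<1.1$ and $2\cosh\ell<2.4$. In turn,
$$|U|\le2.15/R. \tag{6}$$

In the original coordinate, $k$ has diagonal entries $t\pm cU/2$ and off-diagonal entries $\mp U$. Since $|p|^2+|c|^2/4=\cosh\ell$,
$$4S_k^2=2|t|^2-2+|U|^2\Big(\frac{|c|^2}2+v+\frac1v\Big)\le|U|^2\Big(2\cosh\ell+v+\frac1v\Big)\le|U|^2(v+3).$$

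If $v\ge15$, then $S_kS_T\le1.075\sqrt{1+3/v}<1.2$. So one of $k$ and $T$ satisfies (5).

If $3\le v\le15$, then $S_k^2\le0.0723\,r^2$ and $2.5\le r\le4.25$. Now (5) follows from $0.0723(2r-1)<(1-1/r)^2$. This inequality holds at both endpoints, and its right side is concave. ∎

### 3.3. No crossings

We prove embeddedness in geometric limits as well, because Theorem B needs it.

**Proposition 6.** *Let $\Gamma_n$ be tight groups in normal form, with $R_n$ bounded, that converge geometrically to $\Gamma_\infty$. Then $\sigma$ embeds in $\mathbb H^3/\Gamma_\infty$.*

*Proof.* We pass to subsequences freely and usually omit the index $n$. The limit contains parabolics fixing $0$ and $\infty$. So it is nonelementary, and hence discrete and torsion-free.

Suppose $w_\infty\in\Gamma_\infty\setminus1$ and $w_\infty\sigma$ meets $\sigma$. A nontrivial element of $\Gamma_\infty$ cannot preserve a geodesic that joins parabolic fixed points. So the two geodesics cross and have no common endpoint.

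Choose $w\in\Gamma_n$ converging to $w_\infty$. Multiply it on the left and right by $s$ if necessary. We may then assume $wx'\to x$, where $x,x'\in\sigma$ are independent of $n$ and have height at least $1$. For any partitions $G=F\sqcup F'$,
$$\mu_x(F)+\mu_{x'}(w^{-1}F')\longrightarrow1. \tag{7}$$

**Step 1: counting rotations.** Write $w=s^\varepsilon a_1sa_2\cdots sa_ms^{\varepsilon'}$ with $a_i\in A\setminus1$. Since there is no common endpoint, $m\ge2$.

Suppose every $a_i$ lies in $\Lambda$. We use the symmetry argument of [Ad]. The map $\iota(z)=-z$ normalizes $\Gamma\cap\langle\Lambda,s\rangle$. So $\iota\, w_\infty\iota\, w_\infty^{-1}$ lies in $\Gamma_\infty$. But this is a product of half-turns about crossing axes, and so is a nontrivial elliptic. Hence some $a_i$ is a rotation.

For $0<i<m$, cut $G=F_i\sqcup F_i'$ at the edge $s^\varepsilon a_1s\cdots sa_i\sigma$, with $F_i$ on the side of $w\sigma$. Both $F_i$ and $w^{-1}F_i'$ are $A$-free.

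If one of $a_1,\dots,a_i$ is a rotation, then $F_i$ is $\langle\Lambda,s\rangle$-free. Indeed, for $u\in\langle\Lambda,s\rangle$, the initial segment of any word in $uF_i$, up to and including its first rotation, determines $u$. Symmetrically, if one of $a_{i+1},\dots,a_m$ is a rotation, then $w^{-1}F_i'$ is $\langle\Lambda,s\rangle$-free.

If $R\le1$, then for a suitable $i$, Lemma 4 and (1) bound the sum in (7) by $\frac14+\frac1{\sqrt2}<1$. So $R>1$, and tightness gives $|c|<2$. Lemma 4 also shows:
$$\text{if } R\le1.9,\text{ then exactly one } a_i \text{ is a rotation.} \tag{8}$$

We now consider the syllable length of $w$ in $A*_{\langle h\rangle}\Delta$. We already know that $w\notin A$.

**Step 2: length at least three.** In the Bass–Serre tree of this amalgam, let $e_0$ be the base edge, and let $e_0,e_1,\dots,e_l=we_0$ be the edge path, with $l\ge3$. Place each $u\in G$ on the edge $ue_0$.

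Let $h_i$ be the involution fixing $e_i$. Each $h_i$ fixes only one edge, and $\langle h_1,h_2\rangle$ is infinite dihedral. At the vertex $e_1\cap e_2$, let $E_1,E_2\subset G$ be the branches through $e_1,e_2$. The stabilizer of $E_i$ is $\langle h_i\rangle$.

Let $h_1,h_2$ act on $\mathbb R$ by the reflections in $-1,1$. There is an $\langle h_1,h_2\rangle$-equivariant map $G\to\mathbb R$ that sends $E_1$ to $-1$ and $E_2$ to $1$. Let $F$ be the preimage of $(0,\infty)$, and let $F'$ be its complement.

Then $F$ misses $E_1$, and $F\cap h_1F=\emptyset$. Every other nontrivial element of $A$ or $\Delta$ moves the branch beyond $e_1$ off itself. So $F$ is $A$-free and $\Delta$-free. Since $l\ge3$, the same reasoning applies to $w^{-1}F'$. Lemma 5 now contradicts (7).

**Step 3: $w\in\Delta$.** Then $w_\infty$ lies in the geometric limit $Z$ of the groups $\langle g_n\rangle$. The element $g_\infty=\lim g_n$ is primitive in $Z$. Indeed, $g_n^{qi_n}\to g_\infty$ forces $g_n^{qi_n-1}=1$ for large $n$, so $q=\pm1$.

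If $Z$ is cyclic, the $Z$-translates of $\sigma$ are disjoint, as noted in §3.1. Otherwise $Z$ is a parabolic lattice. Seen from its fixed point, the translates lie over the lattice translates of a primitive open segment, and again they are disjoint.

**Step 4: length two.** Inverting $w$ if necessary, write $w=ab$, where $a\in A$ and $b\in\Delta$ begins with $s$. Then $a_1=a$ and $a_2=\dots=a_m=h$. Put $K=\sqrt3R$.

Suppose $R\le1.9$. By (8), $m=2$ and $a\in\Lambda$. The line $a^{-1}\sigma$ is vertical, over a point of modulus at least $2R$. The line $b\sigma$ joins $0$ to $1/c$, and $|1/c|\le K$ by (2) applied to $g^2$. So these lines stay a definite distance apart, a contradiction.

Suppose $R\ge1.9$, and use the centred coordinate. The line $a^{-1}\sigma$ is vertical over a point $q$ with
$$|q|\ge2R-|c|/2 .$$
The line $b\sigma$ joins $z=g^j\infty$ to $z'=g^{j+1}\infty$ for some $j\ne0,-1$. Put $X=1/|U_j|$ and $X'=1/|U_{j+1}|$.

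For $u,u'\in G\setminus A$, the lower left entry of $u^{-1}u'$ has modulus $|c_uc_{u'}|\,|u\infty-u'\infty|$. Together with (2), this gives
$$|z-z'|=XX',\qquad X,X'\le K,\qquad |q-z|\ge X/K,\qquad|q-z'|\ge X'/K .$$
Also $|z|^2\le|p|^2+X^2$ and $|z'|^2\le|p|^2+X'^2$.

Pass to the limit, in which $q=(1-\theta)z+\theta z'$ with $0<\theta<1$. Put $\xi=(1-\theta)X^2$ and $\xi'=\theta X'^2$. Then
$$|q|^2=(1-\theta)|z|^2+\theta|z'|^2-\xi\xi'\le|p|^2+1+(\xi-1)(1-\xi').$$

We claim that the last product is at most the nonnegative number $K^2-2\sqrt{K^2-1}$. By symmetry we may assume $\xi>1>\xi'$. From $\theta X'\ge1/K$ we get $\xi\le(1-\theta)K^2\le K^2-1/\xi'$. Hence
$$(\xi-1)(1-\xi')\le K^2-(K^2-1)\xi'-1/\xi'\le K^2-2\sqrt{K^2-1},$$
as claimed. Using $|p|^2\le1+|c|^2/4$ and $|c|\le2$, we conclude that
$$R^2-4R-2+2\sqrt{3R^2-1}\le0 .$$
The left side exceeds $0.28$ at $R=1.9$ and increases thereafter. This is the final contradiction. ∎

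## 4. Proof of Theorem A

We regard tunnels as proper lines. A *body* is a codimension zero submanifold, bounded by one genus two surface, that is the union of a compact set and a neighbourhood of the torus end.

**Lemma 7.** *A body $B\subset\operatorname{int}C$ that contains a core tunnel $\tau$ in its interior is a regular neighbourhood of $\tau$ and the torus end. Two nested such bodies have parallel boundaries.*

*Proof.* The surface $\partial B$ separates the ends of $\operatorname{int}C\setminus\tau\cong\Sigma\times\mathbb R$. It therefore maps to $\Sigma$ with degree one. Having genus two, it is incompressible, and so is isotopic to a level surface. ∎

*Proof of Theorem A.* Let $N$ be a complete hyperbolic structure on $\operatorname{int}C$, and let $\gamma$ be the geodesic homotopic to the core tunnel. It is embedded, by Lemma 3 or by Proposition 6 applied to a constant sequence.

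If $|c|>2$ and $R>1$, then $N$ is obtained from $\mathbb H^3/\Lambda$ by removing two disjoint half-balls and gluing their boundaries. Here $\gamma$ is visibly the core tunnel [LP].

Every minimally parabolic, geometrically finite structure is quasiconformally conjugate to such an example, by Marden's isomorphism theorem. So it is joined to the example by a path of structures. Along the path, $\gamma$ varies continuously and stays embedded. It therefore remains a core tunnel.

By the strong density theorem [BS, NS, Oh], an arbitrary $N$ is both the algebraic and the geometric limit of a sequence $N_i$ of minimally parabolic, geometrically finite structures. Choose a regular neighbourhood $B\subset N$ of the core tunnel and the cusp that is large enough to contain $\gamma$.

The approximating maps, extended vertically over the cusp, embed $B$ in $N_i$. They take $\gamma$ to an arc $C^1$-close to the corresponding geodesic, and hence to a core tunnel. By Lemma 7, $\gamma$ is a core tunnel of $B$. ∎

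## 5. Heegaard surfaces far from their meridians

In this section $M$ is a closed or one-cusped hyperbolic manifold with a genus two Heegaard surface $\Sigma$. The *depth* of a curve on $\Sigma$ is its distance in the curve graph from the set of all meridians of both sides.

**Lemma 8.** *Let $\beta\subset\Sigma$ have depth at least $3$. Then $\Sigma\setminus\beta$ is essential in $M\setminus\beta$, and both sides, pared along $\beta$, are acylindrical. The curve $\beta$ lies in no ball and in no cusp neighbourhood. If it lies in a Margulis tube, it is isotopic to the core.*

*Proof.* Every essential annulus in a compression body misses some essential disc. So $\beta$ meets every essential disc and annulus on either side. This gives the first assertion, and shows that $M\setminus\beta$ is irreducible and atoroidal.

In particular $\beta$ is not in a ball. If $\beta$ lies in a tube or cusp neighbourhood, the bounding torus is incompressible in $M\setminus\beta$. It must then be parallel to the boundary of a neighbourhood of $\beta$. ∎

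Fix a Riemannian genus two surface $\Sigma_0$ and an essential curve $\alpha_0$ on it.

**Lemma 9.** *For every small $\epsilon>0$ there is $\kappa$ with the following property. Given $d$, if the distance of $\Sigma$ is large enough in terms of $\epsilon$ and $d$, then one of the following holds.*

- *(Thin) A closed geodesic shorter than $\epsilon$ is isotopic to a curve on $\Sigma$ of depth at least $d$.*
- *(Thick) There is a locally $\kappa$-bilipschitz embedding $\Sigma_0\times(-1,1)\to M$ that takes $\Sigma_0\times0$ to a surface isotopic to $\Sigma$, and $\alpha_0$ to a curve of depth at least $d$.*

*Proof.* **The closed case.** We use min–max theory [CD], the genus bound of [Ke], and Gauss–Bonnet. They show that $M$ is swept out, from one spine to the other, by embedded surfaces isotopic to $\Sigma$ of universally bounded area.

Each surface carries essential simple curves of bounded extremal length, and any two of these have bounded intersection number. Near the ends of the sweepout they include meridians. So they trace a path with bounded steps between the two sets of meridians. We may therefore assume that $\Sigma$ has bounded area and carries a curve $\alpha$ of bounded length and very large depth.

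Decompose $M$ into *cells*: tubes about geodesics shorter than $\epsilon$, and simplices triangulating their complement, with geometry bounded in terms of $\epsilon$. Average over small perturbations of the decomposition. This lets us assume that $\Sigma$ meets the 1-skeleton, and $\alpha$ meets the 2-skeleton, in a number of points bounded in terms of $\epsilon$.

Any curve in which $\Sigma$ meets the boundary of a cell thus meets $\alpha$ boundedly often. If one of these curves is essential in $\Sigma$, it has large depth, and Lemma 8 gives (Thin).

Otherwise each component of the intersection of $\Sigma$ with a cell lies in a disc of $\Sigma$, because no cell carries $\pi_1M$. Compress inside the cells, discarding spheres, until all components are discs. This preserves the isotopy class of $\Sigma$. The curve $\alpha$ can be rerouted across the new discs with no new intersections with the 2-skeleton.

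Now $\Sigma$ consists of discs attached to a graph with boundedly many vertices. A disc in a tube is either boundary-parallel or a meridian of bounded length, and in the latter case the tube has bounded geometry. So the pair $(\Sigma,\alpha)$ has boundedly many combinatorial types. This gives (Thick).

**The cusped case.** Let $M=C\cup H$ have large distance $D_0$, and let $m$ be the nonseparating meridian of $C$. We first claim that the filling $M(\vartheta)$ has distance at least $D_0/2$ for all slopes $\vartheta$ outside a bounded subset of the Farey graph.

Cut $\Sigma$ along $m$ and collapse the two boundary circles to points, obtaining a copy of $\partial_-C$. A curve at distance at least $3$ from $m$ becomes a graph with two vertices that contains an essential cycle. Assign to the curve the slopes of all embedded essential cycles. The slopes assigned to equal or disjoint curves intersect at most twice.

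A meridian of the filled handlebody $C(\vartheta)$ is assigned the slope $\vartheta$. To see this, take an outermost subdisc cut off by the disc bounded by $m$. Its boundary is a loop at one vertex. If that loop were trivial, it would enclose the other vertex, and the two vertices would have different valences.

Fix a shortest path from $m$ to the meridians of $H$, and let $\beta$ be its vertex at distance $\lfloor D_0/4\rfloor$ from $m$. The curve graph is hyperbolic and sets of meridians are quasiconvex [MM]. So if $M(\vartheta)$ has distance less than $D_0/2$, some meridian of $C(\vartheta)$ lies within universally bounded distance of $\beta$. Then $\vartheta$ is boundedly close to the slopes assigned to $\beta$. This proves the claim.

Apply the closed case, with $\epsilon/2$, to slopes $\vartheta_i$ that leave every bounded set. We show that, along a subsequence, the resulting surfaces and curves come from a single surface and curve in $M$.

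In case (Thick), the surfaces carry the fundamental group, so they stay near the thick part. The Arzelà–Ascoli theorem applies.

In case (Thin), the short geodesic is not the core of the filling for large $i$. Otherwise $\vartheta_i$ would be adjacent to one of the finitely many boundary slopes of $M$ [Ha]. So we may assume it is a fixed geodesic $k$ of $M$.

Suppose the essential surface in $M(\vartheta_i)\setminus k$ meets the core of the filling minimally, in $q>0$ points. The boundary length bound of [Ag] gives $q\operatorname{length}(\vartheta_i)\le6(2+q)$, which fails for large $i$. So the surfaces lie in $M\setminus k$. That manifold contains only finitely many essential surfaces of Euler characteristic $-2$, up to isotopy.

We now have one surface $S\subset M$ that is a Heegaard surface of every $M(\vartheta_i)$. By [CGLS, §2.4], in an irreducible manifold other than $T^2\times I$, an incompressible boundary component compresses only under a set of fillings that is bounded in the Farey graph.

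Hence $S$ compresses towards the cusp. By the same result, after compression the piece containing the cusp is $T^2\times I$. Any other piece is a solid torus. So $S$ is a Heegaard surface of $M$. Since $D_0>4$, it is isotopic to $\Sigma$ [ST]. Finally, depth in $M$ is at least depth in $M(\vartheta_i)$. ∎

## 6. Comparison with a compression body

Fix a small Margulis number. The *electric length* of a path is its length outside the thin part.

**Proposition 10.** *Let $M_n$ be one-cusped hyperbolic manifolds with unknotting tunnels $\tau_n$ whose distances tend to infinity. Along a subsequence there are*

- *bodies $C_n\subset M_n$, isotopic to regular neighbourhoods of $\tau_n$ and the cusp;*
- *complete hyperbolic structures $N_n$ on $\operatorname{int}C$;*
- *proper embeddings $\phi_n:C_n\to N_n$ that induce isomorphisms on $\pi_1$;*
- *numbers $r_n\to\infty$,*

*such that $\phi_n(C_n)$ contains the electric $r_n$-neighbourhood of the rank two cusp, and $\phi_n^{-1}$ is locally $(1+o(1))$-bilipschitz there.*

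*Proof.* We either drill a short curve or glue along a long product region. A similar dichotomy appears in [HJ].

**Case 1.** *Along a subsequence, there are geodesics $k_n$ with length tending to $0$ that are isotopic to curves on $\Sigma$ with depth tending to infinity.*

Let $X_n$ be $M_n\setminus k_n$ with its complete hyperbolic metric. By the drilling theorem [BB], the complement of the Margulis tube of $k_n$ is $(1+o(1))$-bilipschitz to the complement of the new cusp. We claim that the electric distance between the two cusps of $X_n$ tends to infinity.

Suppose it is bounded. Join the cusps by a proper line $\omega$ of bounded electric length that crosses each tube through its core and runs vertically out the cusps. The nontrivial loops of length at most $4$ that meet $\omega$ then lie in boundedly many conjugacy classes of maximal abelian subgroups.

Let $\beta,\beta'\subset\Sigma$ be simple curves at distance at least $3$ from the meridians of $C$. Push them into $C$, and suppose they lie in conjugate maximal abelian subgroups of $\pi_1X_n$. By acylindricity (Lemma 8), they have powers that are conjugate in $\pi_1C$, and neither is a proper power there. So they are homotopic in $C$, up to orientation.

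This gives a homotopy equivalence of acylindrical pared manifolds $(C,\beta)\to(C,\beta')$. By Johannson's theorem [Jo], it is homotopic to a homeomorphism. Hence $\beta$ and $\beta'$ are equally far from the meridians of $C$. Thus, among simple curves represented by loops of length at most $4$ that meet $\omega$, this distance takes boundedly many values.

On the other hand, consider the hyperbolic metrics on $\Sigma$ that admit a 1-Lipschitz map to $X_n$ homotopic to $\Sigma\to C\to X_n$. Deroin and Tholozan construct such a metric from each conformal structure, continuously, by matching the Hopf differentials of the two harmonic maps [Th]. The energy of the harmonic map to the hyperbolic surface then exceeds that of the map to $X_n$ by at most $4\pi$.

Take a conformal structure with a very long flat cylinder along $m$, or along $k_n$. Each of these curves has a representative of length at most $1$ in $X_n$. Mapping the cylinder to that loop and comparing energies shows that the curve has length at most $2$ in the resulting metric. So there is a path of such metrics, from one in which $m$ is short to one in which $k_n$ is short.

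Each of the 1-Lipschitz maps meets $\omega$, because $\Sigma$ is homologous to a cusp torus. Every point of a hyperbolic genus two surface lies on an essential simple loop of length at most $4$. Along the path, the distances of these loops from the meridians of $C$ run, with bounded gaps, from a bounded value to an unbounded one. This contradiction proves the claim.

The least area representative of $\Sigma\setminus k_n$ in $X_n$ is embedded [FHS, Ru]. It is incompressible, with curvature at most $-1$ and area at most $4\pi$. So it lies within bounded electric distance of the new cusp. Its $C$-side therefore contains arbitrarily large electric neighbourhoods of the original cusp.

Truncate that side in the new cusp and transport it to $M_n$ to obtain $C_n$. Let $N_n$ be the cover of $X_n$ corresponding to $\pi_1C$, and let $\phi_n$ be the lift.

**Case 2.** *Otherwise.* Then there are $\epsilon$ and $d_0$ for which (Thin) fails for all large $n$. Lemma 9 gives (Thick), with fixed $\kappa$ and with depth tending to infinity.

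Let $Q$ be a geometric limit of the $M_n$, based on these surfaces. It contains a closed surface $S$ whose images in $M_n$ are Heegaard surfaces. Let $C_n$ be their cusp sides. A compressing disc for $S$ would give meridians at bounded distance from $\alpha_0$. So $S$ is incompressible.

Suppose $\pi_1S$ contains a parabolic. By the annulus theorem, some essential simple curve on $S$ is isotopic into a cusp of $Q$. For large $n$ this curve is isotopic into the $\epsilon$-thin part of $M_n$. By Lemma 8 this gives (Thin), a contradiction.

So the cover $\hat Q\cong S\times\mathbb R$ has no cusps, and each of its ends is convex cocompact or degenerate [Bo]. Suppose the end on the handlebody side is convex cocompact. Attach to $C_n$ the compact region of $\hat Q$ between $S$ and a strictly convex surface in that end. For large $n$, we get a hyperbolic manifold with convex boundary that maps to $M_n$ by a local isometry.

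Then $\pi_1C_n\to\pi_1M_n$ is injective as well as surjective. This is impossible, because $\pi_1M_n$ is not a free product. The same argument applies to the other end.

Thus $\hat Q$ is doubly degenerate. As $Q$ is noncompact, the covering theorem [Ca] shows that $\hat Q\to Q$ is finite. So $Q$ has no cusps, and its electric balls are compact. Hence the electric distance in $M_n$ from $\partial C_n$ to the cusp tends to infinity.

By density and [CCHS], $\hat Q$ is an algebraic limit of maximally cusped structures on $S\times\mathbb R$. The convergence is also geometric [Ca]. Their convex cores have totally geodesic boundary, which recedes to infinity because the limit set of $\hat Q$ is the whole sphere.

Cut such a core along $S$, and glue the piece on the handlebody side to $C_n$, interpolating the metrics on a fixed collar of $S$. Double along the geodesic boundary. The result is a complete finite-volume manifold. Its metric is hyperbolic outside two collars, and on each collar it converges smoothly to the metric of $Q$.

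We now use the following special case of [HJ, Theorem 2], obtained with $b=3/2$ and $\delta=1/2$ there.

> Suppose complete finite-volume metrics on 3-manifolds are hyperbolic outside sets of bounded volume that lie within bounded distance of the thick part. Suppose their curvatures tend uniformly to $-1$, with first and second covariant derivatives tending to $0$. Then they are $(1+o(1))$-bilipschitz to hyperbolic metrics.

The group $\pi_1C_n$ injects into that of the double, since the double retracts onto either half. Give the double its hyperbolic metric. Let $N_n$ be the cover corresponding to $\pi_1C_n$, and let $\phi_n$ be the lift.

In both cases $N_n$ is tame with fundamental group $\mathbb Z^2*\mathbb Z$, and so is homeomorphic to $\operatorname{int}C$. ∎

## 7. Proof of Theorem B

The two-cusped case is Adams's theorem. Suppose there are one-cusped counterexamples $(M_n,\tau_n)$ whose distances tend to infinity, and apply Proposition 10.

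Let $\gamma_n\subset N_n$ be the geodesic core tunnel given by Theorem A. Let $\gamma_n'\subset M_n$ be the geodesic homotopic to $\tau_n$. It suffices to find, for some $n$, a body $B_n\subset C_n$ such that
$$\phi_n^{-1}(\gamma_n)\subset\operatorname{int}B_n,\quad\text{and } B_n \text{ is a compression body with core tunnel }\gamma_n'. \tag{9}$$
Indeed, Lemma 7 applied in $N_n$ then shows that $\partial B_n$ is parallel to $\partial C_n$. So $\gamma_n'$ is isotopic to $\tau_n$.

The injectivity radius of a closed hyperbolic manifold of Heegaard genus two is universally bounded at every point [BCW]. Taking long Dehn fillings shows the same for $M_n$. By Lemma 3, the group of $N_n$ is therefore tight for large $n$. We denote the images in $\pi_1M_n$ of its elements by primes, and pass to subsequences freely.

**Case 1: $R_n$ is bounded.** The point $(0,1)$ is at bounded distance from the cusp. Based there, $N_n$ and $M_n$ have the same geometric limit.

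A lift of $\gamma_n$ joins the fixed points of $T_n$ and $g_n^{-1}T_ng_n$. These parabolics have bounded displacement, so their primed versions have the same limits. Hence lifts of both $\gamma_n$ and $\gamma_n'$ converge to $\sigma$. By Proposition 6, $\sigma$ embeds in the limit.

Let $B_n$ be the union of a cusp neighbourhood of small fixed waist size and the $\delta$-neighbourhood of $\gamma_n'$, for a small fixed $\delta$. For large $n$ it satisfies (9).

**Case 2: $R_n\to\infty$.** Here we adapt the geometric picture of [CFP]. Tightness gives $|c_n|<2$ and a power $k_n$ of $g_n$ that satisfies (6). Use the centred coordinate, rescaled so that $T_n(z)=z+1$.

By (2) and (6), the loxodromics $k_n$ converge to a nontrivial parabolic fixing $0$. Also $g_n^{\pm1}\infty\to0$, so $g_n$ diverges. Based at $(0,1)$, the manifolds $N_n$ and $M_n$ again have the same geometric limit. The involution $h(z)=-z$ normalizes the limit group, which is torsion-free. So its axis $\zeta$, from $0$ to $\infty$, embeds in the limit.

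The Margulis tube of $g_n$ is at bounded distance from the cusp. It therefore lies entirely in the region where $\phi_n^{-1}$ is almost isometric. It follows that $g_n'$ generates the group of a Margulis tube in $M_n$, and that $g_n'$ also diverges. Both $g_n$ and $g_n'$ commute with elements converging to a parabolic that fixes $0$. So they and their inverses converge to $0$ locally uniformly on $\overline{\mathbb H^3}\setminus\{0\}$.

Normalize the cusp point of $M_n$ to be $\infty$, and let $\zeta_n$ be the perpendicular from $\infty$ to the axis of $g_n'$. Then $\zeta_n\to\zeta$. Let $B_n$ be the union of three sets: the cusp component and the $g_n'$-tube of the thin part, for a small fixed constant, and the $\delta$-neighbourhood of the image of $\zeta_n$. For small $\delta$ and large $n$, this is a compression body. Its spine consists of the cusp, $\zeta_n$, and the core of the tube.

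For $x\in\zeta_n\cup\{\infty\}$, the segment $[x,g_n'x]$ projects into $B_n$. If $x$ is in the tube, this follows from convexity. Otherwise the segment follows $\zeta_n$ arbitrarily closely into the tube, and leaves along $g_n'\zeta_n$. The same reasoning in $N_n$ shows that $\phi_n^{-1}(\gamma_n)\subset\operatorname{int}B_n$.

Each such segment runs strictly monotonically between the two planes orthogonal to the axis that contain $\zeta_n$ and $g_n'\zeta_n$. So the graph $[\infty,x]\cup[x,g_n'x]$, with $x$ identified with $g_n'x$, embeds in $\mathbb H^3/\langle g_n'\rangle$. It therefore embeds in $B_n$ outside the cusp.

Move $x$ from the axis to $\infty$. This isotopes a regular neighbourhood of the spine of $B_n$ to a regular neighbourhood of the cusp and $\gamma_n'$. So (9) holds, and Theorem B is proved. ∎

## References

- [Ad] C. Adams, *Unknotting tunnels in hyperbolic 3-manifolds*, Math. Ann. 302 (1995).
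- [AR] C. Adams, A. Reid, *Unknotting tunnels in two-bridge knot and link complements*, Comment. Math. Helv. 71 (1996).
- [Ag] I. Agol, *Bounds on exceptional Dehn filling*, Geom. Topol. 4 (2000).
- [ASWY] H. Akiyoshi, M. Sakuma, M. Wada, Y. Yamashita, *Punctured torus groups and 2-bridge knot groups I*, Lecture Notes in Math. 1909.
- [BCW] D. Bachman, D. Cooper, M. White, *Large embedded balls and Heegaard genus in negative curvature*, Algebr. Geom. Topol. 4 (2004).
- [Bo] F. Bonahon, *Bouts des variétés hyperboliques de dimension 3*, Ann. of Math. 124 (1986).
- [BB] J. Brock, K. Bromberg, *On the density of geometrically finite Kleinian groups*, Acta Math. 192 (2004).
- [BS] J. Brock, J. Souto, *Algebraic limits of geometrically finite manifolds are tame*, Geom. Funct. Anal. 16 (2006).
- [BP] S. Burton, J. Purcell, *Geodesic systems of tunnels in hyperbolic 3-manifolds*, Algebr. Geom. Topol. 14 (2014).
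- [Ca] R. Canary, *A covering theorem for hyperbolic 3-manifolds and its applications*, Topology 35 (1996).
- [CCHS] R. Canary, M. Culler, S. Hersonsky, P. Shalen, *Approximation by maximal cusps in boundaries of deformation spaces of Kleinian groups*, J. Differential Geom. 64 (2003).
- [CD] T. Colding, C. De Lellis, *The min-max construction of minimal surfaces*, Surv. Differ. Geom. 8 (2003).
- [CFP] D. Cooper, D. Futer, J. Purcell, *Dehn filling and the geometry of unknotting tunnels*, Geom. Topol. 17 (2013).
- [CGLS] M. Culler, C. Gordon, J. Luecke, P. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987).
- [CS] M. Culler, P. Shalen, *Paradoxical decompositions, 2-generator Kleinian groups, and volumes of hyperbolic 3-manifolds*, J. Amer. Math. Soc. 5 (1992).
- [El] A. Elzenaar, *Kleinian groups with tunnel number one*, arXiv:2611.28339.
- [FHS] M. Freedman, J. Hass, P. Scott, *Least area incompressible surfaces in 3-manifolds*, Invent. Math. 71 (1983).
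- [HJ] U. Hamenstädt, F. Jäckel, *Stability of Einstein metrics and effective hyperbolization in large Hempel distance*, arXiv:2206.10438.
- [Ha] A. Hatcher, *On the boundary curves of incompressible surfaces*, Pacific J. Math. 99 (1982).
- [Jo] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761.
- [Ke] D. Ketover, *Genus bounds for min-max minimal surfaces*, J. Differential Geom. 112 (2019).
- [LP] M. Lackenby, J. Purcell, *Geodesics and compression bodies*, Exp. Math. 23 (2014).
- [LS] T. Lyons, D. Sullivan, *Function theory, random paths and covering spaces*, J. Differential Geom. 19 (1984).
- [Ma] J. Maher, *Random Heegaard splittings*, J. Topol. 3 (2010).
- [MM] H. Masur, Y. Minsky, *Geometry of the complex of curves I*, Invent. Math. 138 (1999); *Quasiconvexity in the curve complex*, Contemp. Math. 355 (2004).
- [MMS] Y. Minsky, Y. Moriah, S. Schleimer, *High distance knots*, Algebr. Geom. Topol. 7 (2007).
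- [NS] H. Namazi, J. Souto, *Non-realizability and ending laminations: proof of the density conjecture*, Acta Math. 209 (2012).
- [Oh] K. Ohshika, *Realising end invariants by limits of minimally parabolic, geometrically finite groups*, Geom. Topol. 15 (2011).
- [Ru] D. Ruberman, *Mutation and volumes of knots in $S^3$*, Invent. Math. 90 (1987).
- [SW] M. Sakuma, J. Weeks, *Examples of canonical decompositions of hyperbolic link complements*, Japan. J. Math. 21 (1995).
- [ST] M. Scharlemann, M. Tomova, *Alternate Heegaard genus bounds distance*, Geom. Topol. 10 (2006).
- [Th] N. Tholozan, *Dominating surface group representations and deforming closed anti-de Sitter 3-manifolds*, Geom. Topol. 21 (2017).
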